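\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lat}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Definability and rigidity in the lattice of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the set of all number fields inside $\Qbar$, with inclusion as its only structure. We prove that a relation on this lattice is first-order definable without parameters if and only if it is arithmetical and Galois invariant. The lattice of finite extensions of any number field is characterized by a single sentence among all lattices with finite principal ideals, and its theory is equivalent to true arithmetic.

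The main step is valid over every Hilbertian field: the finite Galois groups can be defined from inclusion alone. Consequently, every isomorphism between the lattices of finite separable extensions of two Hilbertian fields comes from a unique isomorphism of their absolute Galois groups. In particular, the Neukirch--Uchida theorem remains true when the Galois group is replaced by its lattice of open subgroups.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the lattice $\Lat(K)$ of finite extensions of a field $K$ inside a fixed separable closure. Its language consists of inclusion alone, so it does not mention field elements, degrees or automorphisms. We ask whether $\Lat(K)$ determines $K$, what its automorphisms are, and which properties of fields it can express. We answer all three questions for number fields.

The lattice $\Lat(K)$ is opposite to the lattice of open subgroups of the absolute Galois group $G_K$. The theorem of Neukirch and Uchida says that a number field is determined by $G_K$ as a profinite group \cite[(12.2.1)]{NSW}. Pop extended this to finitely generated fields (see \cite{Sz}), and Sa\"idi and Tamagawa \cite{ST} showed that a solvable quotient of bounded derived length suffices for number fields. These results take the group law as given. A subgroup lattice can lose much of it. For example, $S_3$ and $(\Z/3)^2$ have isomorphic subgroup lattices, so the subfields of a Galois extension do not reveal its degree, or which of them are normal. For the classical theory of groups determined by their subgroup lattices we refer to \cite{Sch}.

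For lattices of \emph{algebraically closed} subfields, Evans and Hrushovski \cite{EH} proved a reconstruction theorem in transcendence degree at least five. Magidor, Rosenthal, Rubin and Srour \cite{MRRS} proved strong undecidability results in infinite transcendence degree. These theorems give no information about algebraic extensions. In the language of rings, Rumely \cite{Ru} characterized each global field among global fields by one sentence. Strong definability results are also known for some combinatorial orders, see for instance \cite{JM,KSY}.

We now state our results. Fix an enumeration $\alpha_0,\alpha_1,\dots$ of $\Qbar$ in which the field operations are computable. For a number field $K$, call $R\subseteq\Lat(K)^k$ \emph{arithmetical} if
\[
\{(e_1,\dots,e_k)\mid (K(\alpha_{e_1}),\dots,K(\alpha_{e_k}))\in R\}
\]
is definable in $(\mathbb N;+,\cdot)$.

\begin{theorem}\label{t:def}
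Let $K$ be a number field. A relation on $\Lat(K)$ is first-order definable without parameters if and only if it is arithmetical and invariant under every automorphism $\sigma$ of $\Qbar$ with $\sigma K=K$.
\end{theorem}

Thus $\Q(\sqrt5)$ is a definable element of $\Lat(\Q)$. Likewise, ``$L$ has class number one'' and ``$M/L$ is unramified'' can be expressed using only inclusions between number fields.

Call a lattice \emph{finitary} if each element has only finitely many elements below it. The lattice $\Lat(F)$ is finitary for every field $F$.

\begin{theorem}\label{t:sentence}
For each number field $K$ there is a sentence $\sigma_K$ such that a finitary lattice satisfies $\sigma_K$ if and only if it is isomorphic to $\Lat(K)$.
\end{theorem}

The next result holds for all Hilbertian fields, a class that contains every infinite finitely generated field.

\begin{theorem}\label{t:iso}
Let $K$ and $F$ be Hilbertian fields, and let $\psi:\Lat(K)\to\Lat(F)$ be an isomorphism. There is a unique isomorphism of profinite groups $\varphi:G_K\to G_F$ such that $\varphi(G_L)=G_{\psi(L)}$ for all $L\in\Lat(K)$.
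\end{theorem}

Combined with the theorems of Neukirch--Uchida and Pop, this gives the following strengthening of them.

\begin{corollary}\label{c:anab}
Let $K$ and $F$ be finitely generated fields of characteristic zero. Every isomorphism $\Lat(K)\to\Lat(F)$ is induced by a unique isomorphism of algebraic closures that maps $K$ onto $F$. In particular, the automorphism group of $\Lat(\Q)$ is $G_\Q$.
\end{corollary}

So $\sigma_K$ distinguishes a number field $K$ from all other finitely generated fields of characteristic zero. We also obtain the complexity of the theories involved. Reductions and equivalences below are many-one.

\begin{theorem}\label{t:theories}
\begin{enumerate}
\item If $K$ is Hilbertian, then true first-order arithmetic reduces to the theory of $\Lat(K)$. If $K$ is a number field, the two theories are equivalent.
\item The theory of the lattice of all subfields of $\Qbar$ is equivalent to true second-order arithmetic.
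\end{enumerate}
\end{theorem}

We know of no earlier treatment of these questions. We do not settle the related problem of whether $G_\Q$ has a decidable theory in the language of Cherlin, van den Dries and Macintyre \cite{CDM}. In that language each variable ranges over quotients of bounded order, whereas our formulas need extensions of unbounded degree.

\paragraph{From inclusion to Galois groups and primes.}
The proof has four steps. First, generic cubic extensions allow us to name any finite set of fields by two fields. Second, a theorem of Schmidt on modular subgroups gives a definition of normality. Third, for a Galois extension $N/K$ we find a finite set $\Omega$ of fields that $\Gal(N/K)$ permutes regularly. Lattice operations produce a transitive family of permutations of $\Omega$ commuting with this action, and $\Gal(N/K)$ is recovered as the centralizer of that family. Fourth, over a number field, cohomology classes detect the completions, and Bauer's theorem identifies the Galois number fields.

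Several of the ingredients have precedents. Diagonal subgroups were used by Suzuki \cite{Su} to recover a finite simple group $G$ from the subgroup lattice of $G\times G$. Detecting places through the Brauer group is Neukirch's idea, and auxiliary split embedding problems occur in the proof of the Neukirch--Uchida theorem, see \cite[Chapter XII]{NSW}. Passing from definable finite sets to a characterizing sentence is a standard method for finitely generated groups and rings, see \cite{KMS}.

\section{Preliminaries}

\subsection{Hereditarily finite sets over a lattice}

For elements $A,B$ of a lattice $\M$, put
\[
S(A,B)=\{Y\wedge A\mid Y\text{ is minimal subject to }Y\le B\text{ and }Y\not\le A\}.
\]
Sets of this form will be called \emph{coded}. A binary relation is \emph{coded} if it equals
\begin{equation}\label{e:rel}
\{(Y\wedge A,\;Y'\wedge A)\mid Y\in C,\ Y'\in C',\ Y\vee Y'\in T\}
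\end{equation}
for some element $A$ and some coded sets $C,C',T$. The coded relations are the instances of one formula with seven parameters. In a finitary lattice they are all finite.

\begin{definition}
A finitary lattice is \emph{rich} if it is infinite and every finite binary relation on it is coded.
\end{definition}

The term is adapted from \cite{KMS}. We write $\HF(\M)$ for the structure of hereditarily finite sets with urelements from $\M$. It carries membership, a predicate for $\M$, and the order of $\M$.

\begin{lemma}\label{l:HF}
\begin{enumerate}
\item There is a sentence that holds in a finitary lattice if and only if the lattice is rich.
\item Every formula of $\HF(\M)$ whose free variables range over $\M$ can be effectively translated into a formula in the language $\{\le\}$, so that the two are equivalent for every rich lattice $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
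The sentence in (1) says that there is no greatest element, that the empty relation is coded, and that adding one pair to a coded relation gives a coded relation.

For (2), represent an element of $\HF(\M)$ by a finite acyclic directed graph with a distinguished vertex, some of whose sinks are labelled by urelements. Since $\M$ is infinite, the vertices can be taken in $\M$. The edges and the labelling are then finite binary relations on $\M$. Acyclicity is expressed by quantifying over finite sets. Two graphs represent the same object exactly when a label-preserving bisimulation relates their distinguished vertices, and such a bisimulation is again a finite binary relation. Membership is expressed using equality and the edges. This interprets $\HF(\M)$ in $\M$, with a definable identification of the urelements with $\M$, by formulas independent of $\M$.
\end{proof}

The finite ordinals form a definable copy of $(\mathbb N;+,\cdot)$ in $\HF(\M)$. Cardinalities of finite sets, finite groups and their isomorphisms are definable there in the usual way.

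\subsection{Hilbertian fields and wreath products}

Finite separable extensions of Hilbertian fields are Hilbertian \cite[Corollary 12.2.3]{FJ}. Apart from this, we use Hilbertianity only through the following standard lemma.

For a finite $H$-set $\Sigma$, let $S_3^\Sigma\rtimes H$ be the wreath product. It acts on $\Sigma\times\{1,2,3\}$. We denote by $B_s$ the factor of $S_3^\Sigma$ indexed by $s\in\Sigma$.

\begin{lemma}\label{l:wreath}
Let $K$ be Hilbertian, let $N/K$ be a finite Galois extension with group $H$, and let $\Sigma$ be a finite $H$-set. There is a Galois extension of $K$ containing $N$ whose group is $S_3^\Sigma\rtimes H$, with restriction to $N$ given by the projection onto $H$.
\end{lemma}

\begin{proof}
The group $W=S_3^\Sigma\rtimes H$ acts faithfully on the rational function field
\[
E=N(x_{s,j}\mid s\in\Sigma,\ 1\le j\le3),
\]
by permuting the variables and acting on $N$ through $H$. The fixed field of $S_3^\Sigma$ is $N(y_{s,j})$, where $y_{s,j}$ is the $j$-th elementary symmetric function of $x_{s,1},x_{s,2},x_{s,3}$. The group $H$ acts semilinearly on the $N$-span of the $y_{s,j}$. By Galois descent this span has an $H$-fixed basis $t_1,\dots,t_m$, so $E^W=K(t_1,\dots,t_m)$. Since $K$ is Hilbertian, some specialization of the $t_i$ in $K$ preserves the Galois group \cite[Lemma 13.1.1]{FJ}. Extend it to a place of $E$ that is the identity on $N$. The resulting specialized extension has the required properties.
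\end{proof}

\subsection{Modular subgroups}

An element $U$ of a lattice is \emph{modular} if
\begin{align*}
X\vee(U\wedge Z)&=(X\vee U)\wedge Z &&\text{whenever }X\le Z,\\
U\vee(Y\wedge Z)&=(U\vee Y)\wedge Z &&\text{for all }Y,\text{ whenever }U\le Z.
\end{align*}
A subgroup of a finite group is modular if it is a modular element of the subgroup lattice.

\begin{theorem}[{\cite[Section 5.1 and Theorem 5.2.5]{Sch}}]\label{t:schmidt}
Let $G$ be a finite group.
\begin{enumerate}
\item Normal subgroups are modular, and the join of two modular subgroups is modular.
\item If $U$ is modular, then every chief factor of $G$ between the core of $U$ and the normal closure of $U$ is cyclic.
\end{enumerate}
\end{theorem}

By (2), a finite group with a nontrivial core-free modular subgroup has a normal subgroup of prime order.

\subsection{Results on number fields}\label{s:facts}

We use the following facts. In the first four, $L$ is a number field.

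\begin{enumerate}
\item[(N1)] \emph{Albert--Brauer--Hasse--Noether} \cite[(8.1.17)]{NSW}. For $\beta\in H^2(G_L,\Z/2)=\mathrm{Br}(L)[2]$, let $\supp\beta$ be the set of places where $\beta$ is locally nonzero. This gives a bijection onto the finite sets of non-complex places of even cardinality, under which addition becomes symmetric difference. If $L'/L$ is finite, a place $w$ of $L'$ over $v$ lies in the support of the restriction $\beta_{L'}$ exactly when $v\in\supp\beta$ and $[L'_w:L_v]$ is odd.

\item[(N2)] \emph{Grunwald--Wang} \cite[(9.2.8)]{NSW}. An abelian extension of a completion $L_v$ with group $A$ of odd order is the completion of an abelian extension of $L$ with group $A$.

\item[(N3)] \emph{Local class field theory} \cite[Chapters II and V]{Ne}. Let $v$ be finite and let $p$ be prime. The maximal abelian pro-$p$ quotient of $G_{L_v}$ is isomorphic to $\Z_p^{1+d}\times\mu_{p^\infty}(L_v)$. Here $d=[L_v:\Q_p]$ if $v\mid p$, and $d=0$ otherwise. The second factor is finite.

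\item[(N4)] \emph{Bauer} \cite[VII, (13.9)]{Ne}. Let $E/\Q$ be finite and Galois. If all but finitely many of the primes $p$ for which $L$ embeds in $\Q_p$ split completely in $E$, then $E\subseteq L$.

\item[(N5)] \emph{Neukirch--Uchida and Pop} \cite[(12.2.1)]{NSW}, \cite{Sz}. If $K$ and $F$ are finitely generated fields of characteristic zero, every isomorphism $G_K\to G_F$ is conjugation by a unique isomorphism of algebraic closures that maps $K$ onto $F$.
\end{enumerate}

\subsection{Notation and conventions}

We write $[L,M]$ for the set of fields between $L$ and $M$, endpoints included. In a rich lattice, \emph{definable} means definable without parameters in $\HF(\M)$. By Lemma \ref{l:HF}, this agrees with first-order definability for relations on $\M$ itself. The formulas constructed in Section \ref{s:galois} are the same for all Hilbertian fields.

\section{From lattices to Galois groups}\label{s:galois}

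In this section $K$ is a Hilbertian field.

\subsection{Coding finite relations}

\begin{lemma}\label{l:tags}
Let $N/K$ be finite and Galois, and let $L_1,\dots,L_r\in[K,N]$, with repetitions allowed. There are $M_1,\dots,M_r\in\Lat(K)$ such that:
\begin{enumerate}
\item $M_i\cap N=L_i$;
\item $M_i$ is not contained in the compositum of $N$ and the $M_j$ with $j\ne i$;
\item every field in $[K,NM_1\cdots M_r]$ either lies in $N$ or contains some $M_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=\Gal(N/K)$ and $H_i=\Gal(N/L_i)$. Apply Lemma \ref{l:wreath} to the disjoint union $\Sigma$ of the sets $H/H_i$. Let $s_i$ be the trivial coset in the $i$-th orbit, and let $M_i$ be the fixed field of the stabilizer of $(s_i,1)$.

This stabilizer projects onto $H_i$, which gives (1). The factor $B_{s_i}$ fixes $N$ and each $M_j$ with $j\neq i$ pointwise, but it moves $(s_i,1)$. This gives (2).

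For (3), let $V$ be the subgroup corresponding to a field in $[K,NM_1\cdots M_r]$. Then $V$ contains $B_s$ for every $s\notin\{s_1,\dots,s_r\}$. It also contains the transposition $\tau_i=(2\,3)\in B_{s_i}$ for every $i$. Suppose that the field contains no $M_i$. For each $i$ there is then $v\in V$ with
\[
v(s_i,1)=(s,j)\ne(s_i,1).
\]
If $s=s_i$, then $\tau_i$ and $v\tau_iv^{-1}$ are distinct transpositions in $B_{s_i}$, so $B_{s_i}\le V$. If $s\ne s_i$, then $s\notin\{s_1,\dots,s_r\}$, because $s$ lies in the $i$-th orbit. In this case $B_{s_i}=v^{-1}B_sv\le V$. Thus $V$ contains $S_3^\Sigma$, and the field lies in $N$.
\end{proof}

\begin{proposition}\label{p:rich}
The lattice $\Lat(K)$ is rich.
\end{proposition}

\begin{proof}
It is infinite by Lemma \ref{l:wreath}. Given $L_1,\dots,L_r$, choose a finite Galois extension $N/K$ containing them and apply Lemma \ref{l:tags}. By (2) and (3), the minimal members of $[K,NM_1\cdots M_r]$ not contained in $N$ are exactly the $M_i$. Hence
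\[
S(N,NM_1\cdots M_r)=\{L_1,\dots,L_r\},
\]
so every finite set is coded.

Now let $R=\{(L_i,L_i')\mid 1\le i\le r\}$. Apply Lemma \ref{l:tags} to the list of all $2r$ entries, with a suitable $N$, and obtain fields $M_i,M_i'$. By (2), the equality $M_iM_j'=M_kM_k'$ forces $i=j=k$. Therefore $R$ is the relation \eqref{e:rel} for $A=N$, $C=\{M_i\}$, $C'=\{M_i'\}$ and $T=\{M_iM_i'\}$.
\end{proof}

\subsection{Defining normality}

Consider the lattice of open subgroups of $G_K$. An element $U$ is modular in it exactly when $U/U_0$ is modular in $G_K/U_0$ for every open normal subgroup $U_0\le U$. Indeed, each instance of the two identities involves only finitely many open subgroups. In particular, Theorem \ref{t:schmidt}(1) holds for open subgroups.

Call an open subgroup $U$ \emph{firm} if it is modular and no subgroup covering it is modular. Here $V$ \emph{covers} $U$ if $U$ is a maximal proper subgroup of $V$. Firmness is a first-order property of the fixed field of $U$ in $\Lat(K)$.

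\begin{lemma}\label{l:firm}
Every firm subgroup is normal. Conversely, an open normal subgroup $U$ is firm if $G_K/U$ has no normal subgroup of prime order.
\end{lemma}

\begin{proof}
Suppose that $U$ is modular but not normal, and let $U_0$ be its core. By Theorem \ref{t:schmidt}, the group $G_K/U_0$ has a normal subgroup $C/U_0$ of prime order. Since $U_0$ is the core, $C$ is not contained in $U$. Thus $U$ has prime index in $UC$, so $UC$ covers $U$. As $UC$ is modular, $U$ is not firm.

Now suppose that $U$ is normal and is covered by a modular subgroup $V$. Then $V/U$ is a modular subgroup of prime order, so it is normal or core-free. In both cases $G_K/U$ has a normal subgroup of prime order.
\end{proof}

We will use the following construction three times. Let $N/K$ be Galois with finite group $H$. Apply Lemma \ref{l:wreath} to two copies of the left regular $H$-set. This gives Galois extensions $M$ and $M'$ of $K$ with
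\begin{equation}\label{e:pair}
M\cap M'=N,\qquad \Gal(MM'/K)=(S_3^H\times S_3^H)\rtimes H,
\end{equation}
where $M$ and $M'$ are the fixed fields of the second and first copies of $S_3^H$, respectively. Each has group $S_3^H\rtimes H$ over $K$.

\begin{proposition}\label{p:normal}
The relation ``$N/L$ is a Galois extension'' is definable in $\Lat(K)$.
\end{proposition}

\begin{proof}
The elements above $L$ form the lattice $\Lat(L)$, and $L$ is Hilbertian. It therefore suffices to treat $L=K$ by a formula independent of $K$. We claim that $N/K$ is Galois if and only if $N$ is the intersection of the fixed fields of two firm subgroups. Such an intersection is Galois by Lemma \ref{l:firm}.

For the converse, $G_K$ itself is firm, so assume that $H=\Gal(N/K)$ is nontrivial. By \eqref{e:pair} and Lemma \ref{l:firm}, it is enough to show that $W=S_3^H\rtimes H$ has no normal subgroup of prime order. The subgroup $A=A_3^H$ is its own centralizer in $W$. Hence every nontrivial normal subgroup $C$ of $W$ meets $A$ nontrivially. Choose $a\in C\cap A$ and $s\in H$ with $a_s\ne1$. The commutator of $a$ with a transposition in $B_s$ generates $A\cap B_s$. Since $H$ permutes the factors transitively, $A\le C$. Thus $|C|$ is divisible by $9$.
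\end{proof}

\subsection{The Galois group as a centralizer}

Fix a finite Galois extension $N/K$ with group $H$. For a finite Galois extension $M/K$ containing $N$, put
\[
\Omega(M)=\{X\in[N,M]\mid X/N\text{ is Galois and }|[N,X]|=6\}.
\]
The group $G_K$ permutes $\Omega(M)$, and this action factors through $H$. For $\Delta\subseteq\Omega(M)$, let $\langle\Delta\rangle$ be the compositum of $N$ and the members of $\Delta$.

Let $M'/K$ be a second finite Galois extension containing $N$. A \emph{diagonal} for $(M,M')$ is a field $D\in\Lat(K)$ such that
\[
D\cap M=D\cap M'=K,\qquad DM=DM'=MM'.
\]
For a diagonal $D$ and $X\in[K,M]$, put $t_D(X)=DX\cap M'$.

\begin{lemma}\label{l:diag}
The map $t_D$ restricts to an $H$-equivariant bijection $\Omega(M)\to\Omega(M')$.
\end{lemma}

\begin{proof}
The restriction maps from $\Gal(MM'/D)$ to $\Gal(M/K)$ and $\Gal(M'/K)$ are isomorphisms. They give an isomorphism
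\[
\eta:\Gal(M/K)\to\Gal(M'/K)
\]
such that $g$ and $\eta(g)$ agree on $N$. By the Galois correspondence, $t_D$ sends the fixed field of a subgroup $V$ to the fixed field of $\eta(V)$. So $t_D$ is an order isomorphism $[K,M]\to[K,M']$ that fixes $N$ and satisfies $t_D(gX)=\eta(g)t_D(X)$. The statement follows.
\end{proof}

Let $\Theta$ be the set of permutations $t_{D'}^{-1}t_D$ of $\Omega(M)$, where $D$ and $D'$ range over the diagonals for $(M,M')$.

\begin{definition}
The pair $(M,M')$ is a \emph{frame} for $N$ if $\Omega=\Omega(M)$ is nonempty and the following conditions hold.
\begin{enumerate}
\item[(F1)] No $X\in\Omega$ is contained in $\langle\Omega\setminus\{X\}\rangle$.
\item[(F2)] The extension $\langle\Delta\rangle/K$ is Galois only for $\Delta=\emptyset$ and $\Delta=\Omega$.
\item[(F3)] If $X\in\Omega$ is Galois over $L\in[K,N]$, then $L=N$.
\item[(F4)] For all $X,Y\in\Omega$, some member of $\Theta$ maps $X$ to $Y$.
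\end{enumerate}
\end{definition}

By Propositions \ref{p:rich} and \ref{p:normal}, this is a definable condition on $(N,M,M')$.

\begin{lemma}\label{l:exist}
The pair $(M,M')$ in \eqref{e:pair} is a frame for $N$.
\end{lemma}

\begin{proof}
We first find the quotients $Q$ of $\Gal(M/N)=S_3^H$ that have exactly six subgroups. If no factor $B_s$ maps injectively to $Q$, then $Q$ is an elementary abelian $2$-group, with $1$, $2$, $5$ or at least $16$ subgroups. So some $B_s$ maps injectively. Since $S_3$ already has six subgroups, its image is all of $Q$. The other factors map into the centre of $Q$, which is trivial.

Therefore $\Omega=\{X_s\mid s\in H\}$, where $X_s$ corresponds to the projection onto $B_s$. We have $hX_s=X_{hs}$, and (F1)--(F3) follow. Define $X'_s\in\Omega(M')$ in the same way.

For $h\in H$, let $\rho_h$ be the automorphism of $S_3^H$ given by $(\rho_hb)_{sh}=b_s$. It commutes with the left action of $H$. Hence
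\[
\{(b,\rho_hb)\mid b\in S_3^H\}\rtimes H
\]
is a subgroup of $\Gal(MM'/K)$, and it is a complement to each of the two copies of $S_3^H$. Its fixed field $D_h$ is a diagonal, and $t_{D_h}(X_s)=X'_{sh}$. Thus $t_{D_1}^{-1}t_{D_h}$ maps $X_s$ to $X_{sh}$, which proves (F4).
\end{proof}

\begin{lemma}\label{l:centralizer}
Let $(M,M')$ be any frame for $N$, and let $\Gamma$ be the group of permutations of $\Omega$ that commute with all members of $\Theta$. The action of $H$ on $\Omega$ gives an isomorphism $H\to\Gamma$. For $L\in[K,N]$, this isomorphism maps $\Gal(N/L)$ onto
\[
\Gamma_L=\{\gamma\in\Gamma\mid \gamma\Delta=\Delta\text{ for every }\Delta\subseteq\Omega\text{ such that }\langle\Delta\rangle/L\text{ is Galois}\}.
\]
\end{lemma}

\begin{proof}
By (F1), the map $\Delta\mapsto\langle\Delta\rangle$ is injective. It is also $G_K$-equivariant. So $\langle\Delta\rangle/L$ is Galois exactly when $\Delta$ is stable under $\Gal(N/L)$. Conditions (F2) and (F3) therefore say that $H$ acts transitively and freely on $\Omega$.

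By Lemma \ref{l:diag}, the image of $H$ lies in $\Gamma$. By (F4), an element of $\Gamma$ that fixes one point fixes every point. Hence $|\Gamma|\le|\Omega|=|H|$, and $H\to\Gamma$ is an isomorphism.

Clearly $\Gal(N/L)$ maps into $\Gamma_L$. Conversely, if $h\in H$ maps into $\Gamma_L$, then $h$ preserves each orbit of $\Gal(N/L)$. Since the action is free, $h\in\Gal(N/L)$.
\end{proof}

We now remove the dependence on the frame. For $L\in[K,N]$, let $\Pi(N/L)$ be the group of permutations of the finite set $[K,N]$ induced by $\Gal(N/L)$. Call $N$ \emph{faithful} if $\Gal(N/K)\to\Pi(N/K)$ is injective.

\begin{proposition}\label{p:groups}
The map $(N,L)\mapsto\Pi(N/L)$ and the set of faithful Galois extensions of $K$ are definable. Every member of $\Lat(K)$ is contained in a faithful one.
\end{proposition}

\begin{proof}
Choose a frame for $N$, which exists by Lemma \ref{l:exist}. By Lemma \ref{l:centralizer}, the element of $H$ corresponding to $\gamma\in\Gamma$ sends $X\in[K,N]$ to the unique $Y$ with
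\[
\Gamma_Y=\gamma\Gamma_X\gamma^{-1}.
\]
Letting $\gamma$ range over $\Gamma_L$ defines $\Pi(N/L)$, and the result does not depend on the frame. The field $N$ is faithful exactly when $|\Pi(N/K)|=|\Omega|$.

Finally, the field $M$ in \eqref{e:pair} is faithful. Indeed, suppose that an element of $S_3^H\rtimes H$ normalizes every subgroup. It normalizes each $B_s$, so it lies in $S_3^H$. It also centralizes all transpositions in all factors, so it is trivial.
\end{proof}

For faithful $N$ we identify $\Gal(N/L)$ with $\Pi(N/L)$. If $N\subseteq N'$ are both faithful, restriction of automorphisms becomes restriction of permutations from $[K,N']$ to $[K,N]$. We thus have a definable inverse system of finite groups with limit $G_L$, uniformly in $L$.

\subsection{Isomorphisms of lattices}

\begin{proof}[Proof of Theorem \ref{t:iso}]
The formulas of Proposition \ref{p:groups} are the same over $K$ and $F$. So $\psi$ matches the faithful extensions of $K$ with those of $F$, and conjugation by $\psi$ maps $\Pi(N/L)$ onto $\Pi(\psi N/\psi L)$. These isomorphisms commute with restriction. Their inverse limit is an isomorphism $\varphi:G_K\to G_F$ with $\varphi(G_L)=G_{\psi L}$ for all $L$.

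Any isomorphism with this property satisfies $\varphi(g)\psi(L)=\psi(gL)$. The group $G_F$ acts faithfully on $\Lat(F)$, since faithful extensions are cofinal. Hence $\varphi$ is unique.
\end{proof}

Corollary \ref{c:anab} follows from Theorem \ref{t:iso} and (N5).

\section{Lattices of extensions of number fields}

In the next two subsections $K$ is a number field.

\subsection{Detecting completions}

For $L\in\Lat(K)$, a class in $H^2(G_L,\Z/2)$ is represented by a pair $(N,c)$, where $N\supseteq L$ is faithful and $c$ is a $2$-cocycle on $\Gal(N/L)$. Such a pair is an element of $\HF(\Lat(K))$. Two pairs represent the same class exactly when their inflations to some larger faithful field differ by a coboundary. By Proposition \ref{p:groups}, we may therefore quantify over these classes. Equality, addition and restriction to a finite extension are all definable, uniformly in $L$.

\begin{lemma}\label{l:supp}
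For $\beta,\beta'\in H^2(G_L,\Z/2)$, the number $|\supp\beta\cap\supp\beta'|$ is a definable function of $(L,\beta,\beta')$.
\end{lemma}

\begin{proof}
We claim that $\supp\beta\subseteq\supp\beta'$ if and only if every finite extension of $L$ that kills $\beta'$ also kills $\beta$. One direction follows from (N1). For the other, let $v\in\supp\beta\setminus\supp\beta'$. By weak approximation there is $a\in L^\times$ that is a square at $v$ and a nonsquare at every place in $\supp\beta'$. By (N1), the extension $L(\sqrt a)$ kills $\beta'$ but not $\beta$.

So inclusion of supports is definable. The number $|\supp\beta|$ is twice the greatest number of steps in a strictly increasing chain of supports from $\emptyset$ to $\supp\beta$. It is therefore definable too. Finally,
\[
2\,|\supp\beta\cap\supp\beta'|=|\supp\beta|+|\supp\beta'|-|\supp(\beta+\beta')|.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:Qp}
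The set of pairs $(L,p)$ such that $p$ is an odd prime and $L$ embeds in $\Q_p$ is definable.
\end{proposition}

\begin{proof}
Consider classes $\beta,\beta'$ over $L$ whose supports have exactly one common place $v$. By (N1), every finite place of $L$ arises in this way. Say that a finite abelian $p$-group $A$ \emph{occurs} for $(\beta,\beta')$ if there is a Galois extension $L'/L$ with group $A$ such that
\[
|\supp\beta_{L'}\cap\supp\beta'_{L'}|=1.
\]
This condition is definable, since $\Gal(L'/L)=\Gal(N/L)/\Gal(N/L')$ for any faithful $N\supseteq L'$.

All local degrees of such an extension are odd. By (N1), the displayed intersection is the set of places of $L'$ above $v$. It has one element exactly when the decomposition group at $v$ is all of $A$. Together with (N2), this shows that $A$ occurs if and only if it is a Galois group over $L_v$.

Now impose the definable condition
\begin{equation}\label{e:local}
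(\Z/p^k)^2\text{ occurs for every }k\ge1,\quad\text{and}\quad(\Z/p)^3\text{ does not occur.}
\end{equation}
It fails if $v$ is real. If $v$ is finite, then in the notation of (N3) its first half gives $d\ge1$ and its second half gives $d\le1$. So \eqref{e:local} implies $L_v=\Q_p$. The converse follows from (N3), because $\mu_{p^\infty}(\Q_p)$ is trivial for odd $p$. Hence $L$ embeds in $\Q_p$ exactly when some pair $(\beta,\beta')$ as above satisfies \eqref{e:local}.
\end{proof}

\begin{corollary}\label{c:theta}
There is a formula $\theta(e,X)$ with the following property. If $E=\Q(\alpha_e)$ is Galois over $\Q$ and $L\in\Lat(K)$, then $\theta(e,L)$ holds in $\HF(\Lat(K))$ if and only if $E\subseteq L$.
\end{corollary}

\begin{proof}
Let $\theta(e,L)$ say that every odd prime $p$ for which $L$ embeds in $\Q_p$ splits completely in $\Q(\alpha_e)$. The splitting condition is arithmetical in $(e,p)$, so this is a formula by Proposition \ref{p:Qp}. It holds when $E\subseteq L$, because a Galois number field that embeds in $\Q_p$ is completely split at $p$. The converse is (N4).
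\end{proof}

\subsection{Characterizing sentences and definable relations}

Write $K_e=K(\alpha_e)$. Inclusion between these fields is arithmetical in their indices. Representing each field by its least index gives an arithmetical copy of $\Lat(K)$. This copy is available inside $\HF(\M)$ for every rich lattice $\M$.

\begin{proposition}\label{p:compare}
For each $k\ge0$ there is a formula $\Phi_K(X_1,\dots,X_k;e_1,\dots,e_k)$ with the following property. For every rich lattice $\M$, it holds in $\HF(\M)$ if and only if some isomorphism $\Lat(K)\to\M$ sends $K_{e_i}$ to $X_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the set of finite Galois extensions of $\Q$ that contain $K$. It is arithmetical, directed and cofinal in $\Lat(K)$. For $E\in\mathcal E$, write $\theta(E,X)$ for $\theta(e,X)$, where $e$ is least with $E=\Q(\alpha_e)$. Using the arithmetical copy of $\Lat(K)$, let $\Phi_K$ state the following.
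\begin{enumerate}
\item[(a)] For each $E\in\mathcal E$ there is a least element $X\in\M$ satisfying $\theta(E,X)$. Denote it by $\iota(E)$. Every element of $\M$ lies below some $\iota(E)$.
\item[(b)] For each $E\in\mathcal E$ there is an order isomorphism
\[
u:[K,E]\to\{X\in\M\mid X\le\iota(E)\}
\]
such that $u(E_0)=\iota(E_0)$ for all $E_0\in\mathcal E$ contained in $E$, and $u(K_{e_i})=X_i$ whenever $K_{e_i}\subseteq E$.
\end{enumerate}
The maps in (b) are finite, so this is a formula of $\HF(\M)$.

Suppose first that $\M=\Lat(K)$ and $X_i=K_{e_i}$. Then $\iota(E)=E$ by Corollary \ref{c:theta}, and the identity maps witness (b). Since formulas are preserved by isomorphisms, $\Phi_K$ holds whenever an isomorphism as in the statement exists.

Conversely, suppose that $\Phi_K$ holds in $\HF(\M)$. For each $E\in\mathcal E$, the maps in (b) form a finite nonempty set. These sets form an inverse system under restriction, because $u(E_0)=\iota(E_0)$. Its inverse limit is nonempty. The union of a compatible family is an order embedding $\Lat(K)\to\M$ that sends each $K_{e_i}$ to $X_i$. It is surjective by (a).
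\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sentence}]
Take $k=0$ in Proposition \ref{p:compare} and translate $\Phi_K$ by Lemma \ref{l:HF}(2). Let $\sigma_K$ be the conjunction of this translation with the sentence of Lemma \ref{l:HF}(1). It holds in $\Lat(K)$ by Propositions \ref{p:rich} and \ref{p:compare}. A finitary lattice satisfying it is rich, and hence isomorphic to $\Lat(K)$ by Proposition \ref{p:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:def}]
A definable relation is arithmetical because $\Lat(K)$ has an arithmetical presentation. It is also invariant under all automorphisms of $\Lat(K)$.

Conversely, let $R$ be arithmetical and invariant as in the statement. Let $R^*\subseteq\mathbb N^k$ be its set of indices, and consider the formula
\[
\exists e_1\cdots\exists e_k\,\bigl((e_1,\dots,e_k)\in R^*\ \text{ and }\ \Phi_K(X_1,\dots,X_k;e_1,\dots,e_k)\bigr).
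\]
By Proposition \ref{p:compare}, it defines the union of the images of $R$ under all automorphisms of $\Lat(K)$. By Corollary \ref{c:anab}, these automorphisms are induced by automorphisms of $\Qbar$ that preserve $K$. So the formula defines $R$, and Lemma \ref{l:HF} converts it into a formula in the language of inclusion.
\end{proof}

\subsection{Complexity of the first-order theories}

\begin{proof}[Proof of Theorem \ref{t:theories}]
For Hilbertian $K$, Proposition \ref{p:rich} and Lemma \ref{l:HF} translate sentences of arithmetic into sentences about $\Lat(K)$. For a number field, the arithmetical presentation of $\Lat(K)$ gives a translation in the other direction. This proves (1).

Let $\mathcal S$ be the lattice of all subfields of $\Qbar$. A field in $\mathcal S$ that has a greatest proper subfield is generated by any element outside that subfield, so it is a number field. Conversely, apply Lemma \ref{l:tags} over $\Q$ to a single number field $L$. Every proper subfield of the resulting field $M_1$ lies in $M_1\cap N=L$. Hence the number fields are exactly the members of $\mathcal S$ that lie below an element having a greatest proper subfield. This defines $\Lat(\Q)$ in $\mathcal S$.

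By Corollary \ref{c:theta}, the map $p\mapsto\Q(\sqrt p)$ from the primes of the interpreted arithmetic to $\Lat(\Q)$ is definable. So each $X\in\mathcal S$ defines, by a fixed formula, the set
\[
\{p\mid \Q(\sqrt p)\subseteq X\}.
\]
Every set $P$ of primes arises in this way, from $X=\Q(\sqrt p\mid p\in P)$. Quantification over $\mathcal S$ thus provides quantification over all subsets of $\mathbb N$, and true second-order arithmetic reduces to the theory of $\mathcal S$. For the converse reduction, identify a subfield $X$ with $\{e\mid\alpha_e\in X\}$. Being a subfield and inclusion are arithmetical conditions on such sets.
\end{proof}

\end{document}
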